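\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\U}{\mathcal{U}}

\title{Primitive Factorizations, Darboux Transformations,\\ and Optimal Weingarten Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Novak counted the primitive factorizations of a full cycle into any number of transpositions. We show that their generating function controls that of every permutation: after normalization, its $7/4$-th power is a coefficientwise upper bound, and no smaller exponent works. For transitive factorizations the exponent is $1$. This gives a bound with optimal exponent for the Weingarten function of $\U(N)$ on $S(n)$, in the whole range $n\le N$. We also determine, for each permutation, exactly when the Weingarten function is asymptotic to its leading term.

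\medskip\noindent\textbf{R\'esum\'e.}
Nous montrons que la s\'erie g\'en\'eratrice normalis\'ee des factorisations primitives de toute permutation est major\'ee, terme \`a terme, par la puissance $7/4$ de celle d'un grand cycle, et que cet exposant est optimal. Nous en d\'eduisons des bornes pour la fonction de Weingarten unitaire, valables pour tout $n\le N$.
\end{abstract}

\section{Introduction}
Counting the factorizations of a permutation into transpositions is usually tractable in two situations: when there are as few factors as possible, and when the permutation is a single cycle. Applications to matrix integrals, however, call for estimates which are uniform in both the permutation and the number of factors.

A factorization $\pi=(s_1,t_1)\dots(s_r,t_r)$ in $S(n)$, with $s_i<t_i$, is \emph{primitive} (or \emph{monotone}) if $t_1\le\dots\le t_r$. For $\pi$ of cycle type $\mu=(\mu_1,\dots,\mu_\ell)\vdash n$, let $\tilde a_{g,\mu}$ be the number of its primitive factorizations with $n-\ell+2g$ factors. Gewurz and Merola \cite{GM} found that $\tilde a_{0,(n)}$ is the Catalan number $\Cat_{n-1}$. Matsumoto and Novak \cite{MN,MN2} settled both of the tractable cases:
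\begin{equation}\label{MN}
\tilde a_{0,\mu}=\prod_{i=1}^{\ell}\Cat_{\mu_i-1},\qquad
\tilde a_{g,(n)}=\Cat_{n-1}\cdot T(n-1+g,n-1).
\end{equation}
Here $T$ denotes the central factorial numbers, whose generating function is
\begin{equation}
P_n(x)=\sum_{g\ge0}T(n-1+g,n-1)x^g=\prod_{j=1}^{n-1}\frac1{1-j^2x}.
\end{equation}

Transitive primitive factorizations have since been studied under the name of monotone Hurwitz numbers. Goulden, Guay-Paquet and Novak \cite{GGN} computed these numbers in genus zero, and Do, Dyer and Mathews \cite{DDM} showed that they obey topological recursion. Their behaviour for large $g$ is understood when $\mu$ is fixed \cite{Yang,ALR}. When $\mu=(n)$, Barazer and Louf \cite{BL} obtained asymptotics as $n$ and $g$ grow together.

Estimates which are uniform in $\mu$ have come from random matrix theory. Put
\begin{equation}
R_\mu(x)=\frac{1}{\tilde a_{0,\mu}}\sum_{g\ge0}\tilde a_{g,\mu}x^g.
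\end{equation}
For $N\ge n$, the number $R_\mu(N^{-2})$ is the Weingarten function of $\U(N)$ divided by its leading term. Collins and Matsumoto \cite{CM} bounded it by $(1-6n^{7/2}/N^2)^{-1}$ when $N^2>6n^{7/2}$. Nissim \cite{Nissim} improved this to $(1-Cn^3/N^2)^{-1}$ when $N^2>Cn^3$, with $C=6\sqrt8\cdot10^6$. He also proved a logarithmic estimate for $n\le10^{-4}N^{4/5}$, and posed the problem of extending it to $n=o(N)$.

Write $f\preceq h$ if every coefficient of the power series $h-f$ is nonnegative. The second formula in \eqref{MN} says that $R_{(n)}=P_n$. Our main result (Theorem \ref{thm:main} below) is that
\begin{equation}
\prod_{i=1}^{\ell}P_{\mu_i}\ \preceq\ R_\mu\ \preceq\ P_n^{7/4}
\qquad\text{for every $n$ and every $\mu\vdash n$,}
\end{equation}
and that $7/4$ is the best possible exponent.

We begin with a recurrence for transitive factorizations of arbitrary cycle type (Theorem \ref{thm:rec}), which yields the transitive analogue of this inequality with exponent $1$ (Corollary \ref{cor:trans}). The recurrence is proved using Darboux transformations. Next we treat permutations with two cycles, and reduce the general case to this one (Theorem \ref{thm:merge}). We finish with the consequences for the unitary group: bounds valid for all $N\ge n$, which solve Nissim's problem (Theorem \ref{thm:Wg}), and a necessary and sufficient condition for the leading-order approximation to hold (Theorem \ref{thm:threshold}). The orthogonal and symplectic groups, also considered in \cite{CM,Nissim}, are not treated here.

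\section{Transitive Primitive Factorizations}
We regard a cycle type as a list $\mu=(\mu_1,\dots,\mu_\ell)$ whose order is immaterial. We write $|\mu|$ for its sum, $\mu_I$ for the sublist indexed by a set $I$, and $(k,\nu)$ for the list $\nu$ with a part $k$ adjoined. On series with nonnegative coefficients, the relation $\preceq$ is preserved by sums, products and exponentiation. We use this freely.

A factorization is transitive if its factors generate a transitive subgroup of $S(n)$. By the Riemann--Hurwitz formula, its length is then $n+\ell-2+2g$ for some $g\ge0$. Let $b_{g,\mu}$ be the number of transitive primitive factorizations of this length of a fixed permutation $\pi$ of type $\mu$, and set
\[
A_\mu=\sum_{g\ge0}\tilde a_{g,\mu}x^g,\qquad B_\mu=\sum_{g\ge0}b_{g,\mu}x^g,\qquad A_\emptyset=1.
\]
The orbits of the group generated by a factorization of $\pi$ are unions of cycles of $\pi$. Primitive factorizations on distinct orbits can be shuffled into a primitive factorization in exactly one way. Comparing lengths gives
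\begin{equation}\label{orbits}
A_\mu=\sum_{\rho}\prod_{I\in\rho}x^{|I|-1}B_{\mu_I},
\end{equation}
where $\rho$ runs over the set partitions of $\{1,\dots,\ell\}$. Since $A_\mu$ depends only on the cycle type \cite{MN}, so does $B_\mu$, by induction on $\ell$.

For positive integers $p,i$ and $n\ge2$, define the positive numbers
\begin{equation}
\eta(n)=4-\frac6n,\qquad
\kappa(p,i)=\frac{2pi(2i-1)(2p+i-2)}{(p+i)(p+i-1)}.
\end{equation}

\begin{thm}\label{thm:rec}
Let $k\ge1$, let $\nu$ be a possibly empty list, and suppose that $n=k+|\nu|\ge2$. Then
\begin{equation}\label{rec}
\big(1-(n-1)^2x\big)B_{k,\nu}
=\eta(n)B_{k-1,\nu}+\sum_{I\ne\emptyset}\kappa\big(n-|\nu_I|,|\nu_I|\big)\,B_{\nu_I}B_{k,\nu_{I^c}}.
\end{equation}
The sum is over nonempty sets of indices of $\nu$, and $B_{0,\nu}=0$, $B_1=1$.
\end{thm}

The proof is given in the next section. When $\nu$ is empty, \eqref{rec} is the one-part recurrence of Chaudhuri and Do \cite{CD}, and it gives $B_n=\Cat_{n-1}P_n$ in agreement with \eqref{MN}. As another example, $(1-4x)B_{1,2}=4B_2$ and $(1-9x)B_{2,2}=\frac52B_{1,2}+8B_2^2$, so that
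\[
R_{2,2}=B_2^2+xB_{2,2}=\frac{1+6x}{(1-x)(1-4x)(1-9x)}=1+20x+\cdots.
\]
Since $P_4=1+14x+\cdots$, the inequality $R_\mu\preceq P_n$ is false. Its transitive version is true.

\begin{cor}\label{cor:trans}
For every $\mu\vdash n$ and $g\ge0$,
\[
b_{g,\mu}\le b_{0,\mu}\cdot T(n-1+g,n-1),
\]
with equality for $\mu=(n)$ and $\mu=(n-1,1)$.
\end{cor}

\begin{proof}
We prove $B_\mu\preceq b_{0,\mu}P_n$ by induction on $n$, the case $n=1$ being trivial. For $1\le i\le n-1$, a comparison of factors shows that $P_iP_{n-i}\preceq P_{n-1}$. Hence each term on the right of \eqref{rec} is dominated by its constant term times $P_{n-1}$. These constant terms add up to $b_{0,\mu}$, and it remains to multiply by $(1-(n-1)^2x)^{-1}$. Nothing is lost if $\nu$ is empty, or if $k=1$ and $\nu=(n-1)$.
\end{proof}

The bound is explicit, since by \cite[Theorem 1.1]{GGN}
\begin{equation}\label{GGN}
b_{0,\mu}=\frac{(2n+\ell-3)!}{(2n)!}\prod_{i=1}^{\ell}\mu_i\binom{2\mu_i}{\mu_i}.
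\end{equation}

\section{Primitive Factorizations and Darboux Transformations}
To prove Theorem \ref{thm:rec}, we write the generating function of all primitive factorizations as a Wronskian, and then use the third-order differential equation which underlies the Lenard recursion of KdV theory. These ingredients are classical. Bessel determinants of the kind below are familiar from the Br\'ezin--Gross--Witten integral \cite{MMS}, and related equations for Bessel kernel determinants appear in \cite{Ruzza}. The idea of seeking a positive recurrence of KdV type was suggested by the recursion of Liu and Xu \cite{LX} for intersection numbers.

In this section $N$ is a real number which is not an integer. Let $H_\lambda$ be the hook product of $\lambda$, let $c(\Box)$ be the content of a cell, and let $\chi^\lambda_\mu$ be the value of the irreducible character $\chi^\lambda$ at a permutation of type $\mu$. The character expansion of \cite[Section 4]{MN} is the identity of rational functions
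\[
N^{\ell-2n}A_\mu(N^{-2})=\sum_{\lambda\vdash n}\frac{\chi^\lambda_\mu}{H_\lambda\prod_{\Box\in\lambda}(N-c(\Box))}.
\]
With the usual notation $s_\lambda=\sum_\mu\chi^\lambda_\mu p_\mu/z_\mu$ for symmetric functions, put
\[
\tau=\sum_\lambda\frac{r^{2|\lambda|}s_\lambda}{H_\lambda\prod_{\Box\in\lambda}(N-c(\Box))}.
\]
By \eqref{orbits} and the exponential formula,
\begin{equation}\label{logtau}
\log\tau=\sum_{\mu\ne\emptyset}r^{2|\mu|}K_\mu\frac{p_\mu}{z_\mu},
\qquad K_\mu=N^{2-2|\mu|-\ell(\mu)}B_\mu(N^{-2}).
\end{equation}

Evaluate all symmetric functions at distinct real numbers $t_1,\dots,t_d$, and let primes denote derivatives in $r>0$. Set $\alpha=N+d$ and
\[
Y(r,t)=\sum_{l\ge0}\frac{t^l\,r^{2l+1/2-\alpha}}{l!\,(\alpha-1)(\alpha-2)\cdots(\alpha-l)}.
\]
This series converges for all $t$, and termwise differentiation gives
\[
Y''=(U_0-4t)Y,\qquad U_0=\frac{\alpha^2-1/4}{r^2}.
\]
Let $W_j$ be the Wronskian of $Y(\cdot,t_1),\dots,Y(\cdot,t_j)$. We expand $W_d$ by the Cauchy--Binet formula, indexing the terms by $l_a=\lambda_a+d-a$ for $1\le a\le d$. The Wronskian of $r^{f_1},\dots,r^{f_d}$ is $\prod_{a<b}(f_b-f_a)\,r^{\sum f_a-d(d-1)/2}$. Moreover,
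\[
\det(t_a^{l_b})=s_\lambda\prod_{a<b}(t_a-t_b),\qquad
\frac{\prod_{a<b}(l_a-l_b)}{\prod_al_a!}=\frac1{H_\lambda},\qquad
\prod_{a=1}^d\ \prod_{l=d-a+1}^{l_a}(\alpha-l)=\prod_{\Box\in\lambda}(N-c(\Box)).
\]
Therefore
\begin{equation}\label{wronskian}
W_d=C\,r^{d^2/2-d\alpha}\prod_{a<b}(t_a-t_b)\cdot\tau,
\end{equation}
where $C\ne0$ depends only on $N$ and $d$. The same formula holds for $W_j$ with $(d,N)$ replaced by $(j,\alpha-j)$. In particular, no $W_j$ vanishes for small $r>0$.

We now use the theorem of Darboux and Crum \cite{Crum}. It states that if $Y_a''=(U_0-\xi_a)Y_a$ for $1\le a\le d$, and the successive Wronskians $W_j$ do not vanish on an interval, then $\varphi=W_d/W_{d-1}$ satisfies $\varphi''=(U_{d-1}-\xi_d)\varphi$ there, where $U_j=U_0-2(\log|W_j|)''$. In our situation, $q=\varphi'/\varphi$ therefore satisfies
\begin{equation}\label{riccati}
q'+q^2=U_{d-1}-4t_d.
\end{equation}
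Since $U_d=U_{d-1}-2q'$, equation \eqref{wronskian} gives
\begin{equation}\label{V}
V:=q^2-q'=U_d-4t_d=\frac{N^2-1/4}{r^2}-4t_d-2(\log\tau)''.
\end{equation}

Let $\beta=\partial q/\partial t_d$. As $W_{d-1}$ does not involve $t_d$, differentiating \eqref{riccati} gives $\beta'+2q\beta=-4$. Thus $\beta''=-2q'\beta-2q\beta'$, and
\begin{equation}\label{third}
\beta'''=-2q''\beta-4q'\beta'-2q\beta''=4V\beta'+2V'\beta.
\end{equation}
On the other hand, by \eqref{wronskian} and \eqref{logtau},
\[
\beta=\frac{\partial}{\partial t_d}(\log\tau)'
=\sum_{k\ge1}\sum_\nu2(k+|\nu|)\,r^{2(k+|\nu|)-1}K_{k,\nu}\,t_d^{k-1}\frac{p_\nu}{z_\nu}.
\]

Fix $k$ and $\nu$ with $n=k+|\nu|\ge2$, and take $d=n$. The coefficient of $r^{2n-4}$ in \eqref{third} is a polynomial identity in $t_d,p_1,\dots,p_{n-1}$, which are algebraically independent. So the coefficient of $r^{2n-4}t_d^{k-1}p_\nu/z_\nu$ in $4V\beta'+2V'\beta-\beta'''$ is zero. The first term of \eqref{V}, together with $-\beta'''$, contributes
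\[
2n(2n-2)\big(4N^2-1-(2n-1)(2n-3)\big)K_{k,\nu}=16n(n-1)\big(N^2-(n-1)^2\big)K_{k,\nu}.
\]
The second term contributes $-32(n-1)(2n-3)K_{k-1,\nu}$, or nothing if $k=1$. Writing $i=|\nu_I|$ and $p=n-i$, the third contributes
\[
-\sum_{I\ne\emptyset}4i(2i-1)\cdot2p\,\big(4(2p-1)+2(2i-2)\big)K_{\nu_I}K_{k,\nu_{I^c}}
=-16n(n-1)\sum_{I\ne\emptyset}\kappa(p,i)K_{\nu_I}K_{k,\nu_{I^c}}.
\]
Add these, divide by $16n(n-1)$, and substitute \eqref{logtau}. The result is \eqref{rec} at $x=N^{-2}$. Both sides of \eqref{rec} are rational in $x$, so Theorem \ref{thm:rec} is proved.

\section{The Case of Two Cycles}
Let $k,m\ge1$ and $n=k+m$. We will use the numbers
\[
E_n=[x]P_n=\sum_{j=1}^{n-1}j^2=\frac{n(n-1)(2n-1)}6,
\qquad\text{which satisfy}\qquad E_n-E_m-E_k=km(n-1).
\]
By \eqref{GGN},
\[
w=w_{k,m}:=\frac{b_{0,(k,m)}}{\Cat_{k-1}\Cat_{m-1}}=\frac{2km(2k-1)(2m-1)}{n}.
\]
Since $(2k-1)(2m-1)=(n-1)^2-(m-k)^2\le4km(n-1)^2/n^2$, we have
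\begin{equation}\label{w}
w\le\frac{8k^2m^2(n-1)^2}{n^3}\le\frac{2km(n-1)^2}{n}.
\end{equation}

Keep $m$ fixed, and introduce the series
\[
G_k=\frac{P_{m+k}}{P_m}=\prod_{j=m}^{m+k-1}\frac1{1-j^2x},\qquad
\Gamma_k=\frac{B_{k,m}}{b_{0,(k,m)}P_m}.
\]
By \eqref{orbits}, adjoining a $k$-cycle to an $m$-cycle multiplies $R$ by
\begin{equation}\label{Psi}
\Psi_{k,m}:=\frac{R_{k,m}}{P_m}=P_k+xw\,\Gamma_k.
\end{equation}
Dividing \eqref{rec} by $b_{0,(k,m)}P_m$ gives
\[
\big(1-(n-1)^2x\big)\Gamma_k=(1-\epsilon_k)\Gamma_{k-1}+\epsilon_kP_k,
\qquad\epsilon_k=\frac{\kappa(k,m)}{w}=\frac{n+k-2}{(2k-1)(n-1)}.
\]
The two weights sum to $1$ by comparison of constant terms, and
$1-\epsilon_k=\frac{(k-1)(2n-3)}{(2k-1)(n-1)}$ is nonnegative and vanishes for $k=1$. Since $P_k\preceq G_{k-1}$, induction on $k$ gives $0\preceq\Gamma_k\preceq G_k$. Furthermore, $\delta_k=[x](G_k-\Gamma_k)$ satisfies
\[
\delta_k=(1-\epsilon_k)\delta_{k-1}+\epsilon_k(k-1)(m-1)(n-1),
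\]
because $[x](G_{k-1}-P_k)=(k-1)(m-1)(n-1)$. This recurrence is solved by induction using $(2n-3)(k-2)+3(n+k-2)=(2k-1)n$, and we obtain
\begin{equation}\label{Gamma}
0\preceq\Gamma_k\preceq G_k-\delta_kx,\qquad\delta_k=\frac{(k-1)(m-1)n}{3}.
\end{equation}

We need two estimates. The first is where the constant $7/4$ originates.

\begin{lem}\label{lem:two}
For all $k,m\ge1$ we have $R_{k,m}\preceq P_{k+m}^{7/4}$.
\end{lem}

\begin{proof}
Put $L=\log P_n$, $\theta=(E_k+E_m)/E_n$ and $\omega=w/E_n$. For $k\ge2$, the ratio $\sum_{j<k}j^{2g}/E_k$ is the mean of $j^{2g-2}$ with weights $j^2$, so it is nondecreasing in $k$. Hence $\log P_k\preceq(E_k/E_n)L$, which is also true for $k=1$. The same applies to $m$, and $E_nx\preceq L$. By \eqref{Psi} and \eqref{Gamma},
\[
R_{k,m}\preceq P_kP_m+xwP_n\preceq e^{\theta L}+\omega Le^L
=1+\sum_{g\ge1}(\theta^g+g\omega)\frac{L^g}{g!}.
\]
From \eqref{w} and $km\le n^2/4$ we get
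\[
w\le\frac{n(n-1)^2}2\le\frac32E_n,\qquad
w-km(n-1)\le\frac{n(n-1)(n-2)}4\le\frac34E_n.
\]
So $(\theta,\omega)$ lies in the polygon $0\le\theta\le1$, $0\le\omega\le\frac32$, $\theta+\omega\le\frac74$. The function $\theta^g+g\omega$ is convex and increasing in both variables, so its maximum there is $1+\frac34g$ or $4^{-g}+\frac32g$. By the binomial theorem, $(1+\frac34)^g\ge1+\frac34g$ and $(1+\frac34)^g-(1-\frac34)^g\ge\frac32g$. Thus $\theta^g+g\omega\le(7/4)^g$, as required.
\end{proof}

The second estimate is stronger, but requires one cycle to be short.

\begin{lem}\label{lem:short}
If $m\ge2k$, then $\Psi_{k,m}\preceq(P_{k+m}/P_m)^{7/4}$.
\end{lem}

\begin{proof}
If $k=1$, then $w=2m(2m-1)/(m+1)\le m^2$, so $\Psi_{1,m}=1+xwG_1\preceq G_1$. Now let $k\ge2$, and put
\[
L=\log G_k,\qquad\gamma=[x]L=\sum_{j=m}^{n-1}j^2=E_k+km(n-1).
\]
We claim that
\begin{equation}\label{three}
E_k\le\frac{\gamma}{19},\qquad\delta_k\ge\frac\gamma{10},\qquad w\le\frac{32}{19}\gamma.
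\end{equation}
The first inequality holds because $18E_k=3k(k-1)(2k-1)\le2k^2(3k-1)\le km(n-1)$. It implies $\gamma\le\frac{19}{18}kmn$. Since $k\ge2$ and $m\ge4$, we have $\delta_k\ge kmn/8$, and the second follows. For the third, note that $j\ge m\ge2n/3$ implies
\[
\frac{(j+1)^3-j^3}{3}\le\Big(j+\frac23\Big)^2\le\frac{n^2}{(n-1)^2}\,j^2.
\]
Summing over $j$ gives $\gamma\ge(n-1)^2(n^3-m^3)/(3n^2)$. With $u=m/n\in[\frac23,1]$, inequality \eqref{w} then yields
\[
\frac w\gamma\le\frac{24u^2(1-u)}{1+u+u^2}\le\frac{24\cdot4/27}{19/9}=\frac{32}{19}.
\]

By \eqref{three}, $\sum_{j<k}j^{2g}\le E_km^{2g-2}\le\frac1{19}\sum_{j=m}^{n-1}j^{2g}$ for all $g\ge1$, so $P_k\preceq e^{L/19}$. Combining \eqref{Psi}, \eqref{Gamma} and \eqref{three}, we find
\begin{equation}\label{Psibound}
\Psi_{k,m}\preceq e^{L/19}+\frac{32}{19}\gamma x\,\Gamma_k
\preceq e^{L/19}+\frac{32}{19}\gamma xe^L-\frac{16}{95}\gamma^2x^2.
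\end{equation}
The number $(7/4)^g-19^{-g}-32g/19$ vanishes for $g=0$. It is positive for $g=1$ and for $g\ge3$, since then $(7/4)^g/g\ge7/4>33/19$. For $g=2$ it equals $\frac{49}{16}-\frac{1217}{361}>-\frac13$. Consequently
\[
e^{7L/4}\succeq e^{L/19}+\frac{32}{19}Le^L-\frac{L^2}{6}.
\]
Finally, $L^2=\gamma^2x^2+(L-\gamma x)(L+\gamma x)\preceq\gamma^2x^2+2(L-\gamma x)e^L$. Subtracting \eqref{Psibound}, we conclude that
\[
e^{7L/4}-\Psi_{k,m}\succeq\Big(\frac{32}{19}-\frac13\Big)(L-\gamma x)e^L+\Big(\frac{16}{95}-\frac16\Big)\gamma^2x^2\succeq0.\qedhere
\]
\end{proof}

\section{The Case of Many Cycles}
We now show that adjoining a $k$-cycle to a permutation of $m$ points has the greatest effect when that permutation is a single cycle. This rests on two properties of $\kappa$. First, with $s=p+i$,
\[
\frac{\kappa(p,i)}{i}=2p\left(2-\frac3s-\frac{(2p-1)(p-1)}{s(s-1)}\right).
\]
This increases with $i$, so
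\begin{equation}\label{super}
\kappa(p,i_1)+\dots+\kappa(p,i_r)\le\kappa(p,i_1+\dots+i_r).
\end{equation}
Second, $(p+i)(p+i-1)-2p(2i-1)=(p-i)(p-i+1)$ is nonnegative for integers $p,i$. Hence $\kappa(p,i)\le i(2p+i-2)$, that is,
\begin{equation}\label{rate}
(p-1)^2+\kappa(p,i)\le(p+i-1)^2.
\end{equation}
This remains true for $i=0$ if we put $\kappa(p,0)=0$.

\begin{thm}\label{thm:merge}
For all $k,m\ge1$ and $\nu\vdash m$,
\[
R_{k,\nu}\preceq R_\nu\cdot\Psi_{k,m},
\]
with equality when $\nu=(m)$.
\end{thm}

\begin{proof}
Fix $\nu$, and let $n=k+m$. For a set $J$ of indices of $\nu$, put
\[
n_J=k+|\nu_J|,\qquad X_k(J)=x^{|J|}B_{k,\nu_J}A_{\nu_{J^c}},\qquad D_k=\sum_{J\ne\emptyset}X_k(J).
\]
Sorting the terms of \eqref{orbits} by the block containing the part $k$ gives $A_{k,\nu}=B_kA_\nu+D_k$.

Apply \eqref{rec} to $(k,\nu_J)$, multiply by $x^{|J|}A_{\nu_{J^c}}$, and sum over $J\ne\emptyset$. Writing $M=J\setminus I$ in the quadratic terms, we get
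\begin{equation}\label{D}
D_k=x\sum_{J\ne\emptyset}(n_J-1)^2X_k(J)+\sum_{J\ne\emptyset}\eta(n_J)X_{k-1}(J)
+x\sum_Mx^{|M|}B_{k,\nu_M}Z_M,
\end{equation}
where $M$ runs over all sets of indices of $\nu$, and
\[
Z_M=\sum_{\emptyset\ne I\subseteq M^c}\kappa(n_M,|\nu_I|)\,x^{|I|-1}B_{\nu_I}A_{\nu_{M^c\setminus I}}.
\]
Expanding the last factor by \eqref{orbits} turns $Z_M$ into a sum over set partitions $\rho$ of $M^c$ with a distinguished block. By \eqref{super},
\[
Z_M=\sum_\rho\Big(\sum_{I\in\rho}\kappa(n_M,|\nu_I|)\Big)\prod_{I\in\rho}x^{|I|-1}B_{\nu_I}
\preceq\kappa(n_M,n-n_M)A_{\nu_{M^c}}.
\]
So the last term of \eqref{D} is dominated by $x\sum_M\kappa(n_M,n-n_M)X_k(M)$. Combine its terms having $M\ne\emptyset$ with the first sum in \eqref{D} by means of \eqref{rate}, and use $\eta(n_J)\le\eta(n)$ in the second sum. This gives
\[
\big(1-(n-1)^2x\big)D_k\preceq\eta(n)D_{k-1}+x\kappa(k,m)B_kA_\nu.
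\]
On the other hand, by \eqref{rec} the series $Q_k=xB_{k,m}/B_m$ satisfies
\[
\big(1-(n-1)^2x\big)Q_k=\eta(n)Q_{k-1}+x\kappa(k,m)B_k.
\]
We have $D_0=Q_0=0$, and multiplication by $(1-(n-1)^2x)^{-1}$ preserves $\preceq$. Induction on $k$ therefore gives $D_k\preceq Q_kA_\nu$. Hence
\[
A_{k,\nu}\preceq(B_k+Q_k)A_\nu=\Cat_{k-1}\Psi_{k,m}A_\nu,
\]
and we divide by the constant term. The case of equality is the definition of $\Psi_{k,m}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $n\ge1$ and every $\mu\vdash n$,
\[
\prod_{i=1}^{\ell(\mu)}P_{\mu_i}(x)\ \preceq\ R_\mu(x)\ \preceq\ \prod_{j=1}^{n-1}\frac1{(1-j^2x)^{7/4}}.
\]
In particular, for every $g\ge0$, the number of primitive factorizations of a permutation of type $\mu$ into $n-\ell(\mu)+2g$ transpositions is at most
\[
\Big(\frac74\Big)^g\cdot\prod_{i=1}^{\ell(\mu)}\Cat_{\mu_i-1}\cdot T(n-1+g,n-1).
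\]
In neither statement can $7/4$ be replaced by a smaller constant.
\end{thm}

\begin{proof}
The lower bound is the term of \eqref{orbits} in which all blocks are singletons. The upper bound follows from \eqref{MN} if $\ell(\mu)=1$, and is Lemma \ref{lem:two} if $\ell(\mu)=2$. If $\ell(\mu)\ge3$, write $\mu=(k,\nu)$ with $k$ a smallest part, so that $m=|\nu|\ge2k$. By Theorem \ref{thm:merge}, Lemma \ref{lem:short} and induction on $\ell(\mu)$,
\[
R_\mu\preceq R_\nu\Psi_{k,m}\preceq P_m^{7/4}(P_n/P_m)^{7/4}=P_n^{7/4}.
\]
The second statement follows because $\frac74\log P_n(x)\preceq\log P_n(\frac74x)$. Finally, for $\mu=(p,p)$,
\[
\frac{[x]R_{p,p}}{[x]P_{2p}}=\frac{2E_p+p(2p-1)^2}{E_{2p}}=\frac{7p-4}{4p-1},
\]
which tends to $7/4$ as $p\to\infty$.
\end{proof}

\section{Primitive Factorizations and the Weingarten Function}
Let $N\ge n$ be an integer, and let $\pi\in S(n)$ have cycle type $\mu$ with $\ell$ parts. The Weingarten function of the unitary group is the Haar integral
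\[
\Wg_N(\pi)=\int_{\U(N)}u_{11}\overline u_{1\pi(1)}\cdots u_{nn}\overline u_{n\pi(n)}\,dU.
\]
By \cite[Theorem 3]{MN} (see \cite{MN2} for the proof),
\[
\Wg_N(\pi)=\frac{(-1)^{n-\ell}\prod_i\Cat_{\mu_i-1}}{N^{2n-\ell}}\cdot R_\mu(N^{-2}).
\]
In this section all series are evaluated at $x=N^{-2}$, where they converge. Since $\sum_{j<n}j^{2g}\le n^{2g+1}/(2g+1)$ and $\sum_{g\ge2}\frac1{g(2g+1)}=\frac53-2\log2<\frac13$, we have
\begin{equation}\label{logP}
\frac{E_n}{N^2}\le\log P_n\le\frac{n^3}{3N^2}\Big(1+\frac{n^2}{N^2}\Big).
\end{equation}
Order the parts so that $\mu_1\ge\dots\ge\mu_\ell$, and put $S_a=\mu_1+\dots+\mu_a$. Iterating Theorem \ref{thm:merge} gives
\begin{equation}\label{iterate}
R_\mu\le P_{\mu_1}\prod_{a=2}^{\ell}\Psi_{\mu_a,S_{a-1}}.
\end{equation}

\begin{thm}\label{thm:Wg}
For all $N\ge n$ and all $\mu\vdash n$,
\begin{equation}\label{Wg1}
1\le R_\mu\le\prod_{j=1}^{n-1}\Big(1-\frac{j^2}{N^2}\Big)^{-7/4}
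\le\exp\left(\frac{7n^3}{12N^2}\Big(1+\frac{n^2}{N^2}\Big)\right),
\end{equation}
and the exponent $7/4$ is optimal. Moreover, if $\pi$ moves exactly $s$ points, then, with $P_0=1$,
\begin{equation}\label{Wg2}
R_\mu\le P_s^{7/4}\Big(1-\frac{(n-1)^2}{N^2}\Big)^{-2}
\qquad\text{and}\qquad R_\mu\le P_n\,e^{2n^{3/2}/N}.
\end{equation}
\end{thm}

\begin{proof}
The inequalities \eqref{Wg1} follow from Theorem \ref{thm:main} and \eqref{logP}. An exponent smaller than $(7p-4)/(4p-1)$ fails for $\mu=(p,p)$ and large $N$, so $7/4$ is optimal.

For the first bound in \eqref{Wg2}, apply Theorem \ref{thm:main} to the nontrivial cycles of $\pi$ (or start from $R_{(1)}=1$ if there are none). Then adjoin the fixed points one at a time, using Theorem \ref{thm:merge}. Since $w_{1,m}\le2(2m-1)$,
\[
\Psi_{1,m}=1+\frac{w_{1,m}x}{1-m^2x}\le\left(\frac{1-(m-1)^2x}{1-m^2x}\right)^2,
\]
and the product of these factors telescopes.

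For the second bound, \eqref{w} gives $w_{k,m}\le8k^2m$. By \eqref{Psi}, \eqref{Gamma} and the inequality $1+t^2\le e^t$ for $t\ge0$,
\[
\Psi_{k,m}\le\frac{P_{k+m}}{P_m}(1+8k^2mx)\le\frac{P_{k+m}}{P_m}\,e^{k\sqrt{8m}/N}.
\]
Insert this in \eqref{iterate}, and use $\sum_{a\ge2}\mu_a\sqrt{S_{a-1}}\le\int_0^n\sqrt u\,du=\frac23n^{3/2}$.
\end{proof}

Write $|\pi|=n-\ell$. Since $s\le\min(n,2|\pi|)$, the first bound in \eqref{Wg2} and \eqref{logP} give
\[
0\le\log R_\mu\le\frac{7n^2}{3N^2}\,|\pi|-2\log\Big(1-\frac{(n-1)^2}{N^2}\Big).
\]
Thus $\log R_\mu=o(|\pi|+1)$ uniformly in $\pi$ throughout the regime $n=o(N)$. This is the extension asked for in \cite{Nissim}.

Theorem \ref{thm:Wg} also determines the worst case on both sides of the scale $n\asymp N^{2/3}$. As $n\to\infty$ with $n\le N$,
\[
\max_{\mu\vdash n}\log R_\mu\sim
\begin{cases}
\dfrac{7n^3}{12N^2}&\text{if }n^3/N^2\to0,\\[2ex]
\log P_n&\text{if }n^3/N^2\to\infty.
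\end{cases}
\]
The upper bounds follow from \eqref{logP}, \eqref{Wg1} and \eqref{Wg2}. For the lower bounds, take $\mu=(\lceil n/2\rceil,\lfloor n/2\rfloor)$ in the first case, where the coefficient of $x$ in $R_\mu$ is asymptotic to $7n^3/12$, and $\mu=(n)$ in the second.

For an individual permutation, the leading term can remain accurate far beyond $n\asymp N^{2/3}$. The relevant statistic is
\[
\Delta(\mu)=\sum_{a=1}^{\ell}\mu_a^2(\mu_1+\dots+\mu_a),
\]
which equals $n(n+1)/2$ for the identity and $n^3$ for a full cycle.

\begin{thm}\label{thm:threshold}
Let $N\ge n\ge2$ and $\mu\vdash n$. Then $R_\mu\ge1+\Delta(\mu)/(8N^2)$. If $N^2\ge4\Delta(\mu)$, then also
\[
R_\mu\le\exp\big(22\Delta(\mu)/N^2\big).
\]
Consequently, along any sequence of such pairs $(\mu,N)$, the Weingarten function is asymptotic to its leading term if and only if $\Delta(\mu)/N^2\to0$.
\end{thm}

\begin{proof}
Write $\Delta=\Delta(\mu)$ and $\Sigma=\sum_{a\ge2}\mu_a^2S_{a-1}$. Since $w_{k,m}\ge k^2m$ for $m\ge k$, formula \eqref{orbits} shows that the coefficient of $x$ in $R_\mu$ is
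\[
\sum_aE_{\mu_a}+\sum_{b<a}w_{\mu_a,\mu_b}\ge E_{\mu_1}+\Sigma.
\]
We have $\Delta\le\mu_1^3+2\Sigma$. If $\mu_1\ge2$ then $\mu_1^3\le8E_{\mu_1}$, and otherwise $\mu_1^3=1\le\Sigma$. In both cases $\Delta\le8(E_{\mu_1}+\Sigma)$, which proves the lower bound.

Now suppose that $x\Delta\le\frac14$. For each $a$,
\[
\Delta\ge\mu_a\sum_{b\le a}\mu_bS_b\ge\tfrac12\mu_aS_a^2,
\]
so $x\mu_aS_a^2\le\frac12$. In particular $xn^2\le\frac12$. Take $k=\mu_a$ and $m=S_{a-1}$. Since $-\log(1-t)\le2t$ on $[0,\frac12]$, we get $\log P_k\le xk^3$ and $\log(P_{k+m}/P_m)\le2xkS_a^2\le1$. For $a\ge2$ it follows from \eqref{Psi} and \eqref{Gamma} that
\[
\Psi_{k,m}\le P_k+8e\,k^2mx\le\exp\big(k^3x+22k^2mx\big)\le\exp\big(22\mu_a^2S_ax\big).
\]
Together with $P_{\mu_1}\le\exp(\mu_1^3x)$ and \eqref{iterate}, this proves the upper bound.
\end{proof}

For example, $\Delta(\mu)\le s^3+n^2$ if $\pi$ moves $s$ points. So the leading term is accurate whenever $n=o(N)$ and $|\pi|=o(N^{2/3})$. In the range $n=o(N)$, this conclusion was obtained in \cite{Nissim} for bounded $|\pi|$.

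\begin{thebibliography}{99}
\bibitem{ALR} D. Accadia, D. Lewa\'nski and G. Ruzza, \emph{On the large genus of Hurwitz numbers}, arXiv:2604.12880.
\bibitem{BL} S. Barazer and B. Louf, \emph{High genus one part monotone Hurwitz numbers}, arXiv:2604.01190.
\bibitem{CD} A. Chaudhuri and N. Do, \emph{Generalisations of the Harer--Zagier recursion for 1-point functions}, arXiv:1812.11885.
\bibitem{CM} B. Collins and S. Matsumoto, \emph{Weingarten calculus via orthogonality relations: new applications}, ALEA Lat. Am. J. Probab. Math. Stat. 14 (2017), 631--656.
\bibitem{Crum} M. M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford 6 (1955), 121--127.
\bibitem{DDM} N. Do, A. Dyer and D. V. Mathews, \emph{Topological recursion and a quantum curve for monotone Hurwitz numbers}, arXiv:1408.3992.
\bibitem{GM} D. A. Gewurz and F. Merola, \emph{Some factorisations counted by Catalan numbers}, European J. Combin. 27 (2006).
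\bibitem{GGN} I. P. Goulden, M. Guay-Paquet and J. Novak, \emph{Monotone Hurwitz numbers in genus zero}, Canad. J. Math. 65 (2013); arXiv:1204.2618.
\bibitem{LX} K. Liu and H. Xu, \emph{The $n$-point functions for intersection numbers on moduli spaces of curves}, Adv. Theor. Math. Phys. 15 (2011).
\bibitem{MN} S. Matsumoto and J. Novak, \emph{Primitive factorizations, Jucys--Murphy elements, and matrix models}, Proceedings of FPSAC 2010.
\bibitem{MN2} S. Matsumoto and J. Novak, \emph{Jucys--Murphy elements and unitary matrix integrals}, Int. Math. Res. Not. (2013).
\bibitem{MMS} A. Mironov, A. Morozov and G. W. Semenoff, \emph{Unitary matrix integrals in the framework of the generalized Kontsevich model}, Internat. J. Modern Phys. A 11 (1996).
\bibitem{Nissim} R. Nissim, \emph{Sharp estimates for large $N$ Weingarten functions}, arXiv:2502.15892.
\bibitem{Ruzza} G. Ruzza, \emph{Bessel kernel determinants and integrable equations}, arXiv:2401.11213.
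\bibitem{Yang} C. Yang, \emph{The structures of simple Hurwitz numbers and monotone Hurwitz numbers with varying genus}, arXiv:2503.01920.
\end{thebibliography}

\end{document}
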